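# Stability of Leapfrogging Vortex Pairs: Exact Floquet Multipliers and the Nonlinear Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stability of every member of the Gröbli–Love family of leapfrogging orbits of two point-vortex pairs of equal strength. The family is parameterized by a breadth ratio $\alpha$. Simulations place a loss of stability at $\alpha=\phi^{-2}$, with $\phi$ the golden ratio, and Goodman and Behring proved that linear stability changes locally there. We prove that the orbit is nonlinearly stable if and only if $\alpha\ge\phi^{-2}$. The linearization turns out to be a finite-band Zakharov–Shabat system. It has a quadratic first integral for every $\alpha$, and the discriminant of this integral produces the golden ratio. This yields a formula for the Floquet multipliers along the whole family. We then show that the quartic part of the reduced Hamiltonian is definite, up to a total derivative, throughout the stable range. Moser's twist theorem therefore applies with no exceptional parameter values.

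## I. Introduction

Point vortices model concentrated vorticity in a planar ideal fluid. The motion of three vortices is integrable, but that of four can be chaotic. Linearization alone therefore cannot show that a periodic motion of four vortices is stable.

Among the oldest such motions is leapfrogging, found by Gröbli [1] and Love [2]. Two pairs, each made of vortices of strengths $+1$ and $-1$, travel along a common axis and take turns passing through one another. Let $\alpha<1$ be the ratio of their breadths when all four vortices are collinear. The motion is periodic modulo translation for $3-2\sqrt2<\alpha<1$. We also use the energy parameters

$$h=\frac{(1-\alpha)^2}{8\alpha},\qquad k=2h\in(0,1).$$

The value $\alpha=\phi^{-2}=(3-\sqrt5)/2$ corresponds to $h=1/8$ and $k=1/4$.

Acheson [3] observed in simulations that the motion is unstable below $\alpha\approx0.382$. Tophøj and Aref [4] identified this number with $\phi^{-2}$ by numerical Floquet analysis. Whitchurch, Kevrekidis and Koukouloyannis [5] found numerically that asymmetric orbits emerge there in a supercritical pitchfork. Behring and Goodman [6] made the Floquet problem explicit by using a polar angle as time, and obtained harmonic-balance approximations that appear to converge to $h=1/8$.

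The closest rigorous result is due to Goodman and Behring [7]. Starting from an exact periodic solution of the linearization at $h=1/8$, found by Israel [8], they expanded the trace of the monodromy matrix to first order in $h-1/8$. This decides linear stability in an unspecified neighborhood of $1/8$. It does not treat other energies or nonlinear stability, and they leave open why an exact solution exists. In other directions, Khanin [9] constructed quasi-periodic motions of widely separated tight pairs, and Hassainia, Hmidi and Masmoudi [10] constructed leapfrogging vortex patches.

Here we settle the linear and nonlinear problems for the entire family. Let $M_h$ be the half-period monodromy matrix for symmetry-breaking perturbations, as in [6,7]. Let $K$ and $E$ be the complete elliptic integrals, written as functions of the modulus, and put

$$G(k)=\frac{7-2k^2}{1-k^2}\,E(k)-5K(k).$$

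Since $E\ge(1-k^2)K$, the function $G$ is positive on $[0,1)$.

**Theorem 1.** *For $0<k\le\frac14$ we have $\operatorname{tr}M_h=-2\cos\nu(k)$, and for $\frac14\le k<1$ we have $\operatorname{tr}M_h=2\cosh\mu(k)$, where*

$$\nu(k)=\int_0^k\frac{4\sqrt3\,G(\kappa)\,d\kappa}{\sqrt{(8-3\kappa^2)(1-16\kappa^2)}},\qquad
\mu(k)=\int_{1/4}^k\frac{4\sqrt3\,G(\kappa)\,d\kappa}{\sqrt{(8-3\kappa^2)(16\kappa^2-1)}}.$$

*Moreover $\nu(\frac14)=\pi$. Thus the trace is strictly increasing in $h$, and the orbit is elliptic for all $h<\frac18$ and hyperbolic for all $h>\frac18$.*

Call an orbit *stable* if, modulo translations, every solution starting sufficiently close to it stays in a prescribed neighborhood of it for all time. All eight vortex coordinates may be perturbed.

**Theorem 2.** *The leapfrogging orbit is stable if and only if $\phi^{-2}\le\alpha<1$. As $\alpha$ decreases through $\phi^{-2}$, two elliptic asymmetric relative periodic orbits branch from it in a supercritical pitchfork.*

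Section II puts the energy surface in a convenient form. Section III derives the linearized equations, and Sec. IV proves Theorem 1. Section V recalls the twist theorem, computes the quartic terms, and proves Theorem 2. Section VI discusses what remains open.

## II. Equations of motion

Let $z_1^\pm,z_2^\pm\in\mathbb C$ be the positions of the vortices of strength $\pm1$. We use the reduction of Eckhardt and Aref [11], as in [4,6]. The half-impulse $\zeta=\frac12(z_1^++z_2^+-z_1^--z_2^-)$ is conserved, and a rotation and dilation normalize it to $\zeta=i$. A small perturbation changes this normalization only slightly, so it suffices to study stability at $\zeta=i$.

Set

$$\rho_+=z_1^+-z_2^+,\qquad \bar\rho_-=z_1^--z_2^-,\qquad \mathcal Z=\tfrac12(\rho_++\bar\rho_-),\qquad \mathcal W=\tfrac12(\rho_+-\bar\rho_-).$$

The separations between opposite-signed vortices are $i\pm\mathcal Z$ and $i\pm\mathcal W$. Kirchhoff's Hamiltonian is therefore $-\frac1{2\pi}\log k$, where

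$$k=\frac{|\mathcal Z^2-\mathcal W^2|}{|1+\mathcal Z^2|\,|1+\mathcal W^2|}.\tag{1}$$

The reduced symplectic form is a constant multiple of the sum of the area forms of the $\rho_+$ and $\rho_-$ planes.

We use polar coordinates in both planes:

$$\rho_\pm=\sqrt{2(J\pm I)}\;e^{i(\vartheta\pm\beta)/2}.$$

Up to a constant factor, the canonical one-form is $J\,d\vartheta+I\,d\beta$. With $r=\sqrt{J^2-I^2}$ and $\Lambda=e^{-i\beta}+J\cos\vartheta+iI\sin\vartheta$, we have

$$1+\mathcal Z^2=e^{i\beta}(\Lambda+r),\qquad 1+\mathcal W^2=e^{i\beta}(\Lambda-r).$$

Thus (1) reads $|\Lambda^2-r^2|=2r/k$. Now $|\Lambda^2-r^2|^2=(|\Lambda|^2-r^2)^2+4r^2(\operatorname{Im}\Lambda)^2$. Wherever $|\Lambda|>r$, the energy surface is therefore

$$1+2J\cos\vartheta\cos\beta-2I\sin\vartheta\sin\beta+I^2-r^2\sin^2\vartheta=\frac{2r}{k}\sqrt{1-k^2(I\sin\vartheta-\sin\beta)^2}.\tag{2}$$

This equation is $2\pi$-periodic in $\vartheta$ and invariant under the mirror symmetry $(I,\beta)\mapsto(-I,-\beta)$.

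## III. The leapfrogging solution and its linearization

### A. Leapfrogging solutions

On the invariant plane $I=\beta=0$, write $\rho_\pm=X+iY$. The leapfrogging orbits are the closed curves

$$\frac1{1-Y^2}-\frac1{1+X^2}=k,\qquad 0<k<1.$$

Along them $|\Lambda|^2-r^2=(1+X^2)(1-Y^2)>0$, so (2) holds nearby. One leapfrogging period changes $\vartheta$ by $4\pi$.

All coefficients below are expressed through

$$c=\sqrt{1+k^2-2k\cos\vartheta},\qquad n=k\cos\vartheta,\qquad s=2k\sin\vartheta,$$

and the abbreviations

$$\sigma=c+1,\qquad \varepsilon=c-1,\qquad A=\sigma-n,\qquad B=\varepsilon+n,\qquad g=\sigma^2-A.$$

These satisfy

$$k^2=\sigma^2-2A=\varepsilon^2+2B,\qquad s^2=4AB,\qquad A>0,\qquad B\ge0.\tag{3}$$

By (2), the orbit is $J=k/A$.

Following [6], we use the angle as time, but we rescale it by $d\tau=d\vartheta/(2c)$, with $\tau=0$ at $\vartheta=0$. Primes denote $d/d\tau$, and $T$ is the period of $c$ in $\tau$. Then

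$$c'=s,\qquad n'=-cs,\qquad s'=4cn,\qquad A'=\sigma s.\tag{4}$$

### B. Reduction to the energy surface

Put $J=kj/A$, $I=k\iota/A$ and $q=-\frac12\sin\beta$. Multiplying (2) by $A/2$ gives

$$\frac A2+nj\sqrt{1-4q^2}+s\iota q+\frac{k^2\iota^2}{2A}-\frac B2(j^2-\iota^2)=\sqrt{j^2-\iota^2}\,\sqrt{1-4k^2\Big(q+\frac{s\iota}{4A}\Big)^2}.\tag{5}$$

At $j=1$, $q=\iota=0$, the $j$-derivative of the left side minus the right side is $n-B-1=-c\ne0$. Hence (5) determines $j$ as an even analytic function of $(q,\iota)$.

Define $p$ by $\iota=Ap\sqrt{1-4q^2}$. Then

$$J\,d\vartheta+I\,d\beta=-2k\,(p\,dq-\mathcal K\,d\tau),\qquad \mathcal K=cj/A.$$

Near the orbit, the flow on the energy surface is thus exactly that of the $T$-periodic Hamiltonian $\mathcal K(\tau,q,p)$. Subscripts on $j$ and $\mathcal K$ will denote homogeneous parts.

### C. The linearized perturbation equations

Introduce $\psi=-q-sp/4$ and $\chi=s\psi/(2A)-p/2$. Equivalently,

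$$q=-(c+n)\psi+\tfrac12s\chi,\qquad p=s\psi/A-2\chi.\tag{6}$$

This change of variables is $T$-periodic, and $dp\wedge dq=2\,d\chi\wedge d\psi$ at fixed $\tau$. The quadratic terms of (5), in which $\iota=Ap$, give

$$\begin{aligned}cj_2&=-2nq^2+s\iota q+\tfrac12(k^2/A+B+1)\iota^2+2k^2\psi^2\\&=g\left(\tfrac12Ap^2+2\psi^2\right)-2\sigma q^2.\end{aligned}\tag{7}$$

Hamilton's equations for $\mathcal K_2=cj_2/A$ are

$$q'=-2g\chi,\qquad p'=\frac{4(g\psi+\sigma q)}A=\frac{2\sigma s\chi-4cn\psi}{A}.\tag{8}$$

Now differentiate $\psi$ and $\chi$, using (3), (4) and the identities $g+cn=\sigma(1+B)$ and $2cn-\sigma B=-\varepsilon A$. The result is

$$\begin{pmatrix}\psi\\ \chi\end{pmatrix}'=\mathcal A\begin{pmatrix}\psi\\ \chi\end{pmatrix},\qquad \mathcal A=2\begin{pmatrix}0&1+c\\1-c&0\end{pmatrix}.\tag{9}$$

Let $\Psi(\tau)$ be the fundamental matrix of (9) with $\Psi(0)=\mathbb 1$, and let $M=\Psi(T)$. References [6,7] use the Cartesian perturbation $\frac12(\rho_+-\rho_-)$, which to first order is $\frac12(X+iY)(I/J+i\beta)$. Since $X+iY$ changes sign in half a leapfrogging period, $M_h$ is conjugate to $-M$.

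## IV. Explicit solution of the Floquet problem

### A. A quadratic first integral

From (3) and (4),

$$c'^2=-c^4+2(1+k^2)c^2-(1-k^2)^2,\qquad c''=2c(1+k^2-c^2).\tag{10}$$

Thus $c=(1+k)\operatorname{dn}x$, with $x=(1+k)\tau+\text{const}$ and modulus $2\sqrt k/(1+k)$. In the variables $\chi\pm\psi$, system (9) is the focusing Zakharov–Shabat system with potential $2\operatorname{dn}x$ and spectral parameter $2i/(1+k)$.

Biondini, Luo, Oregero and Tovbis [12] proved that a positive multiple of $\operatorname{dn}$ is a finite-band potential exactly when the multiple is an integer. This suggests Hermite's device for Lamé's equation [13], which is to seek products of solutions that are polynomial in elliptic functions. We verify the outcome directly.

Define

$$\begin{aligned}S&=4c\,(3c^2-1-9k^2),\\ D&=9c^4-2(1+9k^2)c^2+1-40k^2+9k^4,\\ F&=s\,(9c^2-1-9k^2).\end{aligned}$$

Clearly $S'=4F$ and $D'=4cF$. By (10),

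$$F'=c\left[-36c^4+(56+72k^2)c^2-20+16k^2-36k^4\right]=4S-4cD.$$

These three identities say that

$$N'=[\mathcal A,N],\qquad N=\begin{pmatrix}-F&S+D\\D-S&F\end{pmatrix}.$$

Hence $N(\tau)=\Psi N_0\Psi^{-1}$, where $N_0=N(0)$. Equivalently, (9) has the first integral

$$\mathcal Q=(S-D)\psi^2-2F\psi\chi+(S+D)\chi^2,$$

and $N$ is the Hamiltonian matrix of $\mathcal Q/2$.

The determinant $\Delta=S^2-D^2-F^2$ is a polynomial in $c$ that is constant along the orbit. We may therefore evaluate it formally at $c=0$, where $s^2=-(1-k^2)^2$:

$$\begin{aligned}\Delta&=(1-k^2)^2(1+9k^2)^2-(1-40k^2+9k^4)^2\\&=12k^2(8-3k^2)(1-16k^2).\end{aligned}\tag{11}$$

For $k\le\frac14$ we have $c\ge\frac34$, so $S>0$. Thus $\mathcal Q$ is positive definite for $0<k<\frac14$, positive semidefinite of rank one at $k=\frac14$, and indefinite beyond. This is where the golden ratio comes from: the condition $4k=1$ is the equation $(1-\alpha)^2=\alpha$.

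### B. Variation of the monodromy matrix

For $0\le k<1$, the matrix $N_0$ is traceless, nonzero, and commutes with $M$. Hence

$$M=a\mathbb 1+bN_0,\qquad a^2+\Delta b^2=1,\tag{12}$$

with $a$ and $b$ real analytic in $k$. At $k=0$ we have $c\equiv1$ and $a=1$.

Let a dot denote $\partial_k$ at fixed $\vartheta$. With $\vartheta$ as time, the coefficient matrix of (9) is $\mathcal A/(2c)$, and $\partial_k(1/c)=-(c^2-1+k^2)/(2kc^3)$. Variation of constants gives

$$\operatorname{tr}(N_0M^{-1}\dot M)=\int_0^{2\pi}\operatorname{tr}\Big(N\,\partial_k\frac{\mathcal A}{2c}\Big)d\vartheta=-\frac2k\int_0^TD\Big(1-\frac{1-k^2}{c^2}\Big)d\tau.\tag{13}$$

Put $m_l=\int_0^Tc^l\,d\tau$. Integrating $(cs)'$ and $(s/c)'$ over a period yields

$$3m_4=4(1+k^2)m_2-(1-k^2)^2m_0,\qquad m_2=(1-k^2)^2m_{-2}.$$

Landen's transformation gives $m_0=2K(k)$ and $m_2=4E(k)-2(1-k^2)K(k)$. The last integral in (13) therefore equals

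$$6k^2\left[\frac{7-2k^2}{1-k^2}\,m_2-(3+2k^2)\,m_0\right]=24k^2G(k).$$

On the left of (13), use $M^{-1}=a\mathbb 1-bN_0$ and $N_0^2=-\Delta\mathbb 1$. We obtain

$$2\Delta(a\dot b-b\dot a)+ab\dot\Delta=48k\,G(k).\tag{14}$$

### C. Proof of Theorem 1

On $[0,\frac14]$, write $a=\cos\nu$ and $b\sqrt\Delta=\sin\nu$, with $\nu$ continuous and $\nu(0)=0$. Then (14) becomes $\sqrt\Delta\,\dot\nu=24kG$. By (11), this is the stated formula for $\nu$.

Since $\Delta(\frac14)=0$, the number $\nu(\frac14)$ is a positive integer multiple of $\pi$. On $[0,\frac14]$, the bounds $E\le\pi/2\le K$ give $G\le7\pi/6$, and also $4\sqrt3/\sqrt{8-3k^2}<5/2$. Hence

$$\nu(\tfrac14)<\frac52\cdot\frac{7\pi}6\cdot\frac\pi8<2\pi.$$

It follows that $\nu(\frac14)=\pi$ and $a(\frac14)=-1$.

For $k>\frac14$, (12) gives $a^2\ge1$, so $a\le-1$ by continuity. Write $a=-\cosh\mu$ and $b\sqrt{-\Delta}=\sinh\mu$, with $\mu(\frac14)=0$. Then (14) becomes $\sqrt{-\Delta}\,\dot\mu=24kG$. Since $\operatorname{tr}M_h=-2a$, the theorem follows. ∎

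At $k=\frac14$, (14) reads $-b\dot\Delta=12G$, and $\dot\Delta<0$. We record for later use that

$$-M=\mathbb 1-bN_0,\qquad b>0\qquad(k=\tfrac14).\tag{15}$$

As a check, Landen's transformation gives $G(\frac14)=\frac5{12}\big(11E(\frac45)-3K(\frac45)\big)$. Theorem 1 then yields

$$\frac{d}{dh}\operatorname{tr}M_h\Big|_{h=1/8}=\frac{16}{15}\Big(11E(\tfrac45)-3K(\tfrac45)\Big)^2,$$

which agrees with the first-order coefficient in [7].

## V. The twist theorem and nonlinear stability

### A. Moser's theorem

We use the small-twist form of Moser's invariant curve theorem [14; 15, §§32–34].

> Let $\Omega$ be real analytic on $[1,2]$ with nonvanishing derivative. Fix a complex neighborhood of the annulus $x\in\mathbb R/2\pi\mathbb Z$, $1\le w\le2$. There is an $\epsilon_0>0$, independent of $\omega\in\mathbb R$ and $\gamma\in(0,1]$, with the following property. Suppose that the real analytic map
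> $$x_1=x+\omega+\gamma\big(\Omega(w)+f_1(x,w)\big),\qquad w_1=w+\gamma f_2(x,w)\tag{16}$$
> satisfies $\sup(|f_1|+|f_2|)<\epsilon_0$ on that neighborhood, and that every simple closed curve encircling the annulus meets its image. Then the map has an invariant curve encircling the annulus.

The intersection property holds for an area-preserving map of a disc that fixes the center. Our task is to establish the twist, including at the fourth-order resonance $\nu=\pi/2$ and at the endpoint $\nu=\pi$. A single positivity statement will cover all cases.

### B. The quartic terms

Let $U=A^2p^2/4-k^2\psi^2$. The terms of degree four in $(q,\iota)$ in (5), evaluated at $\iota=Ap$, give

$$-cj_4=\tfrac12Bj_2^2+2(nq^2+U)j_2+2nq^4-2U^2.$$

The cubic correction in $\iota=Ap(1-2q^2+\cdots)$ contributes a further term $-2pq^2\partial_p\mathcal K_2$ to $\mathcal K_4$. By (8), this term equals $4gp\chi q^2$. Thus $L=-\mathcal K_4$ satisfies

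$$AL=\tfrac12Bj_2^2+2(nq^2+U)j_2+2nq^4-2U^2-4gAp\chi q^2.\tag{17}$$

In the variables $y=(\psi,\chi)$, the Hamiltonian is

$$(c-1)\psi^2+(c+1)\chi^2-\tfrac12L(\tau,y)+O(|y|^6).\tag{18}$$

For a function $\Phi(\tau,y)$, let $\Phi'$ denote its total derivative along solutions of (9).

**Lemma.** *There is a $T$-periodic analytic quartic form $\Phi$ such that $L_+=L-\Phi'$ is positive definite in $y$ for every $\tau$ and every $0<k\le\frac14$.*

*Proof.* We construct $\Phi=\Phi_1+\Phi_2+\Phi_3$ in three steps. Each step is an algebraic identity following from (3), (4) and (9).

*Step 1: lowering the degree of the coefficients.* Put $u=\psi^2$, $v=\chi^2$, $\lambda=2c+1$ and

$$R=(c+n)\psi^2-s\psi\chi+A\chi^2.$$

Equations (6) and (7) give

$$\begin{aligned}q^2&=(c+n)R-Av,& U&=AR-gu,\\ Ap\chi&=(c+n)u-R-Av,& j_2&=-2nR+2\sigma Av/c.\end{aligned}$$

Substituting these into (17), with $n=\sigma-A$, we find

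$$L=C_1R^2+C_2Ru+C_3Rv-\frac{2g^2}Au^2+4g\Big(2c-\frac1c-A\Big)uv+2A\Big[\Big(2-\frac1{c^2}\Big)A-\sigma\lambda\Big]v^2,\tag{19}$$

where

$$\begin{aligned}
C_1&=2\sigma(6c^2+6c+1)/A-2(5c^2+10c+4)+2(c+2)A,\\
C_2&=-4c\sigma^2(4c+3)/A+4(2\lambda\sigma^2+4c^2+3c)-4(\sigma^2+2\lambda)A+4A^2,\\
C_3&=4\left[c\sigma\lambda+\sigma^2/c-(\sigma^2+c)A+A^2\right].
\end{aligned}$$

Take $\Phi_1=(2A-4c-1)\,sR^2/(4A)$. We have

$$\tfrac14sR'=\left[\sigma^2\lambda-(c^2+5c+1)A+A^2\right]u+A(A-\varepsilon\sigma)v-(\sigma^2-cA)R.$$

Consequently $L-\Phi_1'$ has the form (19), with $C_1,C_2,C_3$ replaced by

$$\begin{aligned}
\tilde C_1&=c\sigma/A-3,\\
\tilde C_2&=2\left[\sigma^2/A-3c^2+5c+1+(2c-3)A\right],\\
\tilde C_3&=2\left[\sigma(5c+1)+2\sigma^2/c-(2c+3)A\right].
\end{aligned}$$

We now pass to monomials, writing

$$\begin{aligned}
[a_0,\dots,a_4]&=a_0\psi^4+a_1s\psi^3\chi+a_2\psi^2\chi^2+a_3s\psi\chi^3+a_4\chi^4,\\
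\langle b_0,\dots,b_4\rangle&=b_0s\psi^4+b_1\psi^3\chi+b_2s\psi^2\chi^2+b_3\psi\chi^3+b_4s\chi^4.
\end{aligned}$$

Expanding $R$ gives $L-\Phi_1'=[a_0,\dots,a_4]$, with

$$\begin{aligned}
a_0&=c\sigma(2c^2+2c+1)/A-16c^3-2c^2+4c+1+(15c^2-5c-4)A+(3-4c)A^2,\\
a_1&=-2\sigma(2c^2+2c+1)/A+8c^2+4c+4-4cA,\\
a_2&=40c^3+74c^2+46c+12-(34c^2+80c+24)A+(8c+22)A^2,\\
a_3&=-12c^2-18c-10-4/c+(4c+12)A,\\
a_4&=(7c^2+11c+8+4/c)A-(4c+5+2/c^2)A^2.
\end{aligned}$$

*Step 2: removing the denominators.* Let $\partial=d/dc$ at fixed $k$, so that $\partial n=-c$ and $\partial A=\sigma$. Let $\mathcal D=4cn+4AB\,\partial$, so that $(sf)'=\mathcal Df$. By (9),

$$\begin{aligned}\langle b_0,\dots,b_4\rangle'=\big[\,&\mathcal Db_0-2\varepsilon b_1,\ \ 8\sigma b_0+\partial b_1-4\varepsilon b_2,\ \ 6\sigma b_1+\mathcal Db_2-6\varepsilon b_3,\\&4\sigma b_2+\partial b_3-8\varepsilon b_4,\ \ 2\sigma b_3+\mathcal Db_4\,\big].\end{aligned}\tag{20}$$

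Take

$$\Phi_2=\Big\langle-\frac{2c^2+2c+1}{4A},\ 2n^2,\ -2n,\ -2n^2,\ -\frac1{2c}\Big\rangle.$$

By (20) and $A=\sigma-n$, the coefficients of $L-\Phi_1'-\Phi_2'$ are

$$\begin{aligned}
\tilde a_0&=-5c^3+9c^2-3c-1+(11c-7c^2)n-n^2,\\
\tilde a_1&=4c^2+4+8n,\\
\tilde a_2&=6c^3-2c^2+2c+10+(18c^2+4c-20)n+22n^2,\\
\tilde a_3&=-8c^2-2c-2-4n,\\
\tilde a_4&=3c^3+5c^2+5c+3+(c^2+7c+4)n-n^2.
\end{aligned}$$

*Step 3: positivity.* Take

$$\Phi_3=\Big\langle\tfrac38,\ \ \tfrac54+(2+4k^2)\varepsilon-4\varepsilon^2,\ \ -\tfrac54,\ \ 4-(2+2k^2)\varepsilon-\tfrac{33}2\varepsilon^2-2\varepsilon^3,\ \ -3\Big\rangle.$$

Apply (20) with $c=1+\varepsilon$, $n=B-\varepsilon$ and $k^2=\varepsilon^2+2B$. The terms in $\psi^3\chi$ and $\psi\chi^3$ cancel, leaving

$$L_+=\ell_0\psi^4+\ell_2\psi^2\chi^2+\ell_4\chi^4,$$

where

$$\begin{aligned}
\ell_0&=\varepsilon^2\left(\tfrac32-6\varepsilon+8\varepsilon^2\right)+B\left(\tfrac52-\tfrac52\varepsilon+9\varepsilon^2-B\right),\\
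\ell_2&=1+\left(\tfrac32-48k^2\right)\varepsilon+\left(17-36k^2-87\varepsilon-12\varepsilon^2\right)\varepsilon^2+B\left(7+\varepsilon+18\varepsilon^2+22B\right),\\
\ell_4&=\varepsilon^2\left(62+51\varepsilon+8\varepsilon^2\right)+B\left(24+39\varepsilon+9\varepsilon^2-B\right).
\end{aligned}$$

Let $0<k\le\frac14$. By (3), $|\varepsilon|\le\frac14$ and $0\le B\le\frac1{32}$, and $\varepsilon$ and $B$ do not vanish together. The first bracket in $\ell_0$ is $8(\varepsilon-\frac38)^2+\frac38$. The other three brackets in $\ell_0$ and $\ell_4$ are dominated by their positive constant terms. Hence $\ell_0,\ell_4>0$.

In $\ell_2$, the first bracket has modulus at most $\frac32$, the second is at least $-\frac{31}4$, and the third is positive. Therefore

$$\ell_2\ge1-\frac38-\frac{31}{64}=\frac9{64}>0.\qquad∎$$

### C. Application of the method: proof of Theorem 2

For $k>\frac14$ the orbit is hyperbolic on its energy surface, by Theorem 1, and hence unstable.

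Fix $0<k\le\frac14$. The periodic, near-identity canonical transformation generated by $-\Phi/2$ replaces $L$ by $L_+$ in (18) and keeps the Hamiltonian even. Let $\mathcal P$ be the time-$T$ map in the new variables. It is analytic, odd and area-preserving, and $\mathcal P^2$ is the return map for a full leapfrogging period.

Let $\mathbb J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For each fixed $m\ge1$, variation of constants gives

$$\mathcal P^m(y)=M^m\big(y-\mathbb J\nabla V_m(y)+O(|y|^5)\big),\qquad V_m(y)=\frac12\int_0^{mT}L_+\big(\tau,\Psi(\tau)y\big)\,d\tau.\tag{21}$$

By the Lemma, each $V_m$ is a positive definite quartic form.

We distinguish three cases. The scalings are standard for resonant and degenerate fixed points; compare [16,17]. In each case $\delta>0$ is small, $v_0$ denotes a positive constant, and the remainders are uniform on a fixed complex neighborhood of the annulus.

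**Case 1: $k<\frac14$ and $\nu\ne\pi/2$.** In suitable linear symplectic coordinates, $M$ is a rotation through $\nu$. Since $0<\nu<\pi$, neither $e^{2i\nu}$ nor $e^{4i\nu}$ equals $1$. Birkhoff normalization therefore replaces $V_1$ by its angular average $v_0w^2$, where $w=|y|^2/2$. After the scaling $y\mapsto\delta y$, the map is

$$x_1=x+\nu-2v_0\delta^2w+O(\delta^4),\qquad w_1=w+O(\delta^4).$$

This has the form (16) with $\gamma=\delta^2$.

**Case 2: $\nu=\pi/2$.** Here $M^4=\mathbb 1$, and the same scaling turns $\mathcal P^4$ into

$$y\mapsto y-\delta^2\,\mathbb J\nabla V_4(y)+O(\delta^4).$$

The level curves of $V_4$ are regular closed curves around the origin. By homogeneity, $V_4=v_0w^2$ in its own action-angle variables. In these variables the map has the form (16), with $\gamma=\delta^2$ and $\Omega$ a nonzero multiple of $w$.

**Case 3: $k=\frac14$.** By (15), the form $b\mathcal Q$ at $\tau=0$ is positive semidefinite of rank one. Choose linear symplectic coordinates $(\xi,\eta)$ in which it equals $\eta^2$. Then $-M$ is the shear $(\xi,\eta)\mapsto(\xi-\eta,\eta)$. After the scaling $(\xi,\eta)\mapsto(\delta\xi,\delta^2\eta)$, (21) shows that $-\mathcal P$ is

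$$\xi_1=\xi-\delta\eta+O(\delta^2),\qquad \eta_1=\eta+4v_0\delta\xi^3+O(\delta^2),\tag{22}$$

where $v_0=V_1(1,0)>0$.

This map is $\mathrm{id}-\delta\,\mathbb J\nabla H_0+O(\delta^2)$, with $H_0=\frac12\eta^2+v_0\xi^4$. The level curves of $H_0$ are closed, and $H_0$ is a positive multiple of $w^{4/3}$ in its action-angle variables. We again obtain (16), now with $\gamma=\delta$ and $\Omega$ a nonzero multiple of $w^{1/3}$.

**Stability.** In every case, Moser's theorem gives an invariant curve around the origin for each sufficiently small $\delta$. Since $(-\mathcal P)^2=\mathcal P^2$, this curve bounds a disc invariant under $\mathcal P^4$. The discs shrink to the origin as $\delta\to0$.

We must also allow the perturbation to change the energy. Fix a small $\delta$ and keep all the coordinate changes on the section fixed. The return map depends analytically on $k$, preserves area, and fixes the origin. The smallness hypothesis in Moser's theorem is a strict inequality, so it continues to hold for all nearby $k$. In Case 3 this includes values slightly above $\frac14$.

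Each nearby energy surface therefore has an invariant curve in the same small annulus. Any solution with nearby energy that starts inside the annulus is trapped for all time. This proves stability.

**The bifurcation.** Keep the coordinates of Case 3 and put $k=\frac14+\delta^2$. By Theorem 1, $\operatorname{tr}(-M)=2+C\delta^2+O(\delta^4)$ with $C>0$. Since $\det M=1$, the lower left entry of $-M$ is $-C\delta^2+O(\delta^4)$. The scaled map $-\mathcal P$ is now $\mathrm{id}-\delta\,\mathbb J\nabla H_1+O(\delta^2)$, where

$$H_1=\tfrac12\eta^2-\tfrac12C\xi^2+v_0\xi^4.$$

Apply the implicit function theorem to $(-\mathcal P-\mathrm{id})/\delta$. The two nondegenerate minima of $H_1$ continue to fixed points $\pm y_\delta\ne0$ of $-\mathcal P$. Their multipliers are $1\pm i\delta\sqrt{2C}+O(\delta^2)$, which are nonreal with product one. These points are fixed by the full return map $\mathcal P^2$, so they represent two elliptic asymmetric orbits exchanged by the mirror symmetry. ∎

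## VI. Conclusions

The linearization about every leapfrogging orbit is a Zakharov–Shabat system with potential $2\operatorname{dn}$. Its quadratic integral degenerates only at $\alpha=\phi^{-2}$. There the integral is the square of a linear form with algebraic coefficients, which accounts for the elementary solution used in [7,8]. Theorem 1 excludes any other interval of linear stability or instability. Theorem 2 shows that the golden ratio is also the exact nonlinear threshold, and that the critical orbit itself is stable.

The argument uses the equality of the two pair strengths, and we have not treated unequal strengths or more than two pairs. It also gives no estimate of the size of the stable region. In particular, it does not determine how far below $\phi^{-2}$ invariant curves continue to prevent the escape observed in [3–5].

## References

[1] W. Gröbli, *Specielle Probleme über die Bewegung geradliniger paralleler Wirbelfäden*, thesis, Göttingen (1877).

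[2] A. E. H. Love, On the motion of paired vortices with a common axis, Proc. London Math. Soc. **25**, 185 (1893).

[3] D. J. Acheson, Instability of vortex leapfrogging, Eur. J. Phys. **21**, 269 (2000).

[4] L. Tophøj and H. Aref, Instability of vortex pair leapfrogging, Phys. Fluids **25**, 014107 (2013).

[5] B. Whitchurch, P. G. Kevrekidis and V. Koukouloyannis, Phys. Rev. Fluids **3**, 014401 (2018).

[6] B. M. Behring and R. H. Goodman, Stability of leapfrogging vortex pairs: A semi-analytic approach, Phys. Rev. Fluids **4**, 124703 (2019).

[7] R. H. Goodman and B. M. Behring, Transition to instability of the leapfrogging vortex quartet, arXiv:2210.16464 (2022).

[8] R. Israel, answer to "Exact solution to a periodic linear ODE sought," MathOverflow, mathoverflow.net/q/363560 (2020).

[9] K. M. Khanin, Quasi-periodic motions of vortex systems, Physica D **4**, 261 (1982).

[10] Z. Hassainia, T. Hmidi and N. Masmoudi, Rigorous derivation of the leapfrogging motion for planar Euler equations, Invent. Math. (2025), arXiv:2311.15765.

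[11] B. Eckhardt and H. Aref, Philos. Trans. R. Soc. London A **326**, 655 (1988).

[12] G. Biondini, X.-D. Luo, J. Oregero and A. Tovbis, Elliptic finite-band potentials of a non-self-adjoint Dirac operator, arXiv:2210.07303 (2022).

[13] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge, 1927), Ch. XXIII.

[14] J. Moser, On invariant curves of area-preserving mappings of an annulus, Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II, 1 (1962).

[15] C. L. Siegel and J. K. Moser, *Lectures on Celestial Mechanics* (Springer, 1971).

[16] C. Simó, Stability of degenerate fixed points of analytic area preserving mappings, Astérisque **98–99**, 184 (1982).

[17] H. E. Cabral and K. R. Meyer, Stability of equilibria and fixed points of conservative systems, Nonlinearity **12**, 1351 (1999).
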